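\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}

\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}

\begin{document}

\title[Semisimple elements with small eigenspaces]{Semisimple elements with small
eigenspaces in irreducible representations of finite quasisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finite simple groups, modular representations, eigenvalue multiplicities,
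strongly regular elements}
\subjclass{20C20, 20C33, 20C30, 20G05}
\maketitle

{\it Abstract} Let $G$ be a finite quasisimple group and let $V$ be an irreducible
$G$-module of dimension $d\geq 3$ over an algebraically closed field of any
characteristic. We show that some semisimple element of $G$ has all its eigenvalue
multiplicities on $V$ at most $d\exp(-c\sqrt{\log d/\log\log d})$, where $c>0$ is an
absolute constant. In particular these multiplicities are $o(d)$, as Guralnick and Malle
proved for complex representations of simple groups and predicted in all characteristics.
Apart from the factor $\log\log d$, the bound is best possible.

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic $\ell\geq0$. An element of a
finite group is called \emph{semisimple} if its order is not divisible by $\ell$. We ask
how evenly a well-chosen semisimple element of a finite quasisimple group distributes its
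eigenvalues on an irreducible module over $F$. Our approach comes from the following fact
about a module for a simple algebraic group with maximal torus $\bT$.

\medskip
\noindent$(*)$ If $s\in\bT$ and $\al$ is a root, then the root vector $e_\al$ maps the
$z$-eigenspace of $s$ into its $\al(s)z$-eigenspace.

\medskip
Testerman and Zalesski \cite{TZ} call $s$ \emph{strongly regular} if it takes distinct
values on distinct roots. They show that, with listed exceptions, an element with at most
one multiple eigenvalue on a restricted irreducible module is strongly regular, because a
coincidence between two roots produces many coincidences between weights. They also recall
the implication in the other direction, which goes back to Seitz \cite{Se}: if $s$ is
strongly regular, the maps in $(*)$ spread one eigenspace over many others, so no
eigenspace can be very large. The saving obtained in this way is limited by the number of
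roots. We use elements which nearly separate \emph{sums of many roots}, and obtain a saving
which grows with the dimension of the module. Together with further arguments for the other
families of simple groups, this gives our main result.

\begin{theo}\label{main}
There is an absolute constant $c>0$ with the following property. Let $G$ be a finite
quasisimple group and let $V$ be an irreducible $FG$-module of dimension $d\geq3$. Then $G$
has a semisimple element all of whose eigenvalues on $V$ have multiplicity at most
$$d\,\exp\left(-c\sqrt{\frac{\log d}{\log\log d}}\,\right).$$
\end{theo}

\begin{corol}\label{eps}
For every $\epsilon>0$ there is an integer $N$, independent of $F$, such that the following
holds. If $G$ is a finite simple group and $V$ is an irreducible $FG$-module with
$\dim V>N$, then all eigenspaces on $V$ of some semisimple element of $G$ have dimension
less than $\epsilon\dim V$.
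\end{corol}

The problem solved by Corollary~\ref{eps} is due to Guralnick and Malle. Proving a
conjecture of P.~Neumann, they showed that every non-trivial irreducible linear group has an
element whose fixed space has dimension at most $\frac13\dim V$ \cite[Theorem~1.3]{GM1}.
For simple groups and $F=\mathbb C$ they replaced $\frac13$ by any $\epsilon>0$ when
$\dim V$ is large \cite[Theorem~6.1]{GM1}. In the introduction to \cite{GM2} they write of
the latter result: ``This should be true for any algebraically closed field.'' In positive
characteristic, the best published bounds we know for all simple groups have the constant
$\frac13$; see \cite[Corollary~1.2]{GM1} and \cite[Corollary~1.9]{GM2}. Some simplicity
assumption is needed, since for general irreducible groups the constant cannot be taken
below $\frac19$, however large the dimension \cite[Example~6.5]{GM1}.

For most groups we prove more.

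\begin{theo}\label{fine}
Let $G$, $V$ and $d$ be as in Theorem~{\rm\ref{main}}, and set $S=G/Z(G)$. The bound in
that theorem may be replaced by
\begin{enumerate}
\item[(1)] $d\exp(-c\sqrt{\log d})$, if $S$ is alternating or of Lie type in characteristic
different from $\ell$;
\item[(2)] $d^{1-c(r)}$, where $c(r)>0$ depends only on $r$, if $S$ is of Lie type and rank
at most $r$, in any characteristic.
\end{enumerate}
\end{theo}

The next statement shows that the square root cannot be improved in any characteristic.

\begin{propo}\label{sharp}
Let $p=\ell$ if $\ell>0$, and $p=2$ otherwise. Let $V$ be the Steinberg module for
$\SL_n(p)$ over $F$, where $n\geq3$, and let $d=\dim V$. Then every element of $\SL_n(p)$
has an eigenspace on $V$ of dimension at least $d\exp(-2\sqrt{\log p\,\log d})$.
\end{propo}

The factor $\log\log d$ arises only for classical groups of large rank in their defining
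characteristic. We do not know whether it can be removed there.

Theorem~\ref{main} has the following consequence for algebraic groups.

\begin{theo}\label{alg}
Let $V$ be an irreducible rational module of dimension $d\geq3$ for a simple algebraic
group over $F$. Then every weight of $V$ has multiplicity at most
$d\exp(-c\sqrt{\log d/\log\log d})$, where $c>0$ is an absolute constant.
\end{theo}

Seitz's bound for weight multiplicities is $1+d/h$, where $h$ is the Coxeter number
\cite{Se}. In characteristic $0$, Guralnick, Larsen and Manack \cite[Theorem~6]{GLM}
obtained $o(d)$ by combining this with Weyl's character formula; they credit the case of a
fixed group to D.~Goldstein. Our proof uses no character formula for these modules.

Several of the tools are borrowed. Bases of standard monomials coming from the
Poincar\'e--Birkhoff--Witt filtration are studied in \cite{FFL}. The double count in
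Lemma~\ref{sep} is of the kind familiar from Sperner theory. Bounding fixed spaces through
generation by conjugates is a standard device \cite{GS}, and the cohomology estimate inside
Lemma~\ref{sl2} follows the method of \cite{GT}. For alternating groups we detect
inversions by random comparisons at all scales, an idea from property testing \cite{EKKRV}.
Theorem~\ref{main} depends on the classification of finite simple groups.

\bigskip
{\bf Notation} Modules are finite-dimensional, and $V^H$ is the fixed space of $H$ on $V$.
For a semisimple element $g$ we write $m(g,V)$ for the largest multiplicity of an eigenvalue
of $g$ on $V$, and we put
$$\rho(V)=\min\{m(g,V)/\dim V:\ g\in G\text{ semisimple}\}.$$
We write $d=\dim V$ and $D=\log d$, with natural logarithms. The letters $c$ and $C$ denote
positive constants, which may change from line to line and are absolute unless we say
otherwise.

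A group of Lie type is $G=\bG^\sigma$, where $\bG$ is a simply connected simple algebraic
group of rank $r$ in characteristic $p$ and $\sigma$ is a Steinberg endomorphism. We let $q$
be the absolute value of the eigenvalues of $\sigma$ on the weight lattice. Thus $q=p^f$,
except for Suzuki and Ree groups, where $q^2=p^f$ with $f$ odd. We write $\Phi^+$ for the
set of positive roots, $W$ for the Weyl group and $V_\lam$ for the irreducible $\bG$-module
of highest weight $\lam$. The structure theory used is in \cite{Ca,Ja,St}.

For a finite set $\Xi$, the set $\NN^\Xi$ of vectors of non-negative integers is ordered
coordinatewise. A subset $B$ is a \emph{down-set} if $a\leq b\in B$ implies $a\in B$.

\section{Preliminaries}

We begin with two reductions. A quasisimple group is generated by its semisimple elements,
so if $d\geq2$ one of them is not scalar on $V$, and $\rho(V)\leq1-1/d$. After decreasing
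the constants, it therefore suffices to prove Theorems~\ref{main} and \ref{fine} for large
$d$, and a constant factor in a bound for $\rho(V)$ is harmless. We may also replace $G$ by
its universal cover. Since $d^2\leq|G|$, the classification allows us to assume that $G$ is
a group $\bG^\sigma$, or the double cover $2.{\rm Alt}_n$ with $n$ large.

We use the following case of Premet's theorem.

\begin{theo}[\cite{Pr}]\label{premet}
Let $\bG$ be of type $A$ and let $\lam$ be $p$-restricted. Then $V_\lam$ has the same set of
weights as the irreducible module of highest weight $\lam$ in characteristic $0$. In
particular, if $\mu$ is a weight of $V_\lam$ and $\al$ is a root with
$\langle\mu,\al^\vee\rangle>0$, then $\mu-\al$ is a weight of $V_\lam$.
\end{theo}

\begin{lemma}\label{pbw}
Let $\bG$ be of any type and let $\lam$ be $p$-restricted. There is a down-set
$B\subseteq\{0,\dots,p-1\}^{\Phi^+}$ such that the weights of $V_\lam$, with
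multiplicities, are $\lam-\sum_\al b_\al\al$ for $b\in B$.
\end{lemma}

\begin{proof}
By Curtis' theorem \cite[II.3.15]{Ja}, $V_\lam$ is irreducible for the Lie algebra of
$\bG$. Hence $V_\lam=U(\mathfrak n^-)v$ for a highest weight vector $v$. Filter $V_\lam$ by
the degree in $U(\mathfrak n^-)$. Up to a shift of weights by $\lam$, the associated graded
module is $S(\mathfrak n^-)/J$, where $J$ is an ideal stable under the maximal torus and
containing every $e_{-\al}^p$. Fix a monomial order. The monomials which are not leading
monomials of elements of $J$ form a basis of $S(\mathfrak n^-)/J$, and this set of monomials
is closed under taking divisors. Let $B$ be the set of their exponent vectors.
\end{proof}

The next lemma is our substitute for $(*)$. In its applications $\theta$ records the value
of an element $s$ on a sum of roots. If $\cC$ consists of the unit vectors, the hypothesis
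with $k=1$ says that $s$ separates the positive roots.

\begin{lemma}\label{sep}
Let $B\subset\NN^\Xi$ be a finite down-set, let $\theta$ be a homomorphism from $\ZZ^\Xi$ to
an abelian group, and let $\cC\subseteq\NN^\Xi$ be a set on which $\theta$ is at most
$k$-to-one. Let $M>0$. Then each fibre of $\theta$ contains at most $k|B|/M$ elements of $B$
which lie above at least $M$ members of $\cC$.
\end{lemma}

\begin{proof}
Fix a value $z$ and consider the pairs $(b,a)\in B\times\cC$ with $\theta(b)=z$ and
$a\leq b$. Then $b-a\in B$. The vector $b-a$ determines $\theta(a)$, so it arises from at
most $k$ pairs. Hence there are at most $k|B|$ pairs.
\end{proof}

\begin{lemma}\label{count}
\begin{enumerate}
\item[(1)] For a given $j$, an integer has at most $2^j$ expressions
$a_1p^{x_1}+\dots+a_jp^{x_j}$ with integers $0\leq x_1<\dots<x_j$ and $0<|a_i|<p$.
\item[(2)] For $u>1$, the number of $j$-tuples of positive integers with product at most
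$Y$ is at most $Y^u(\sum_{a\geq1}a^{-u})^j$. In particular, it is at most $2^jY^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $p$-adic valuation of the integer is $x_1$, and $a_1$ is determined modulo $p$. Now
use induction. (2) Sum $(Y/a_1\cdots a_j)^u$ over all tuples.
\end{proof}

The last lemma of this section serves both for groups of Lie type in cross characteristic
and for alternating groups.

\begin{lemma}\label{sl2}
Let $Q\geq11$ be a power of a prime $p\neq\ell$. Let $L$ be a subgroup of a finite group $G$
which is a non-trivial quotient of $\SL_2(Q)$, and let $U$ be a Sylow $p$-subgroup of $L$.
Suppose that $G$ is generated by $a$ conjugates of $L$, each containing $U$. Let $V$ be an
$FG$-module with $V^G=0$.
\begin{enumerate}
\item[(1)] Some semisimple $g\in L$ satisfies $m(g,V)\leq12(a+1)d/(Q-1)$.
\item[(2)] If $Q=p$, a generator $g$ of $U$ satisfies $m(g,V)\leq12ad/(Q-1)$.
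\end{enumerate}
\end{lemma}

\begin{proof}
View $V$ as a module for $H=\SL_2(Q)$, and let $UT$ be a Borel subgroup of $H$, with $T$
cyclic of order $Q-1$. The character table \cite[\S38]{Do} shows that in an irreducible
complex representation of $H$ the fixed space of $U$ has dimension at most $2$, and that
each linear character of a cyclic torus of order $Q\pm1$ has multiplicity at most $3$. One
of these two tori has a subgroup $\langle g\rangle$ of index at most $2$ with $g$
semisimple. Every irreducible $FH$-module $M$ is a constituent of the reduction of an
irreducible complex representation, so
$$\dim M^U\leq2,\qquad m(g,M)\leq6.$$
The orbits of $T$ on the non-trivial characters of $U$ have length at least $(Q-1)/2$. Hence
$\dim M\geq(Q-1)/2$ if $M$ is non-trivial. So the number $t$ of non-trivial composition
factors of $V|_H$ is at most $2d/(Q-1)$.

Let $M$ be non-trivial and irreducible, and let $I$ be the augmentation submodule of
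$F[H/UT]$, of dimension $Q$. There is an exact sequence
$$\Hom_H(I,M)\to H^1(H,M)\to H^1(UT,M)=H^1(T,M^U).$$
The first term has dimension at most $Q/\dim M<3$. The last has dimension at most $2$, as
$T$ is cyclic. Thus $\dim H^1(H,M)\leq4$.

Now let $J$ be the augmentation submodule of $F[H/U]$. For every $FH$-module $Y$ we have an
exact sequence
$$0\to Y^H\to Y^U\to\Hom_H(J,Y)\to H^1(H,Y).$$
It gives $\dim\Hom_H(J,M)\leq6$, and also $\Hom_H(J,F)=0$, since $H$ is perfect. By left
exactness, $\dim\Hom_H(J,V)\leq6t$. So $V^L$ has codimension at most $12d/(Q-1)$ in $V^U$.
The same holds for each of the $a$ given conjugates of $L$. Their fixed spaces intersect in
$V^G=0$, whence
$$\dim V^U\leq12ad/(Q-1).$$
As $p\neq\ell$, the number of trivial composition factors of $V|_H$ is at most $\dim V^U$.
Therefore $m(g,V)\leq\dim V^U+6t$, which gives (1). For (2), it remains to note that a
non-trivial character of $U$ has multiplicity at most $2d/(Q-1)$ in $V$, by the action of
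$T$.
\end{proof}

\section{Groups of Lie type in defining characteristic}

In this section $G=\bG^\sigma$ and $\ell=p$. By Steinberg's theorems \cite[\S\S12--13]{St},
$V$ is the restriction to $G$ of
$$V_\lam=\bigotimes_{i\in I}V_{\lam_i}^{Fr^i},\qquad\lam=\sum_{i\in I}p^i\lam_i,$$
where $I\subseteq\{0,\dots,f-1\}$ and the $\lam_i$ are non-zero $p$-restricted weights. Note
that $2^{|I|}\leq d$. Put $\Xi=\Phi^+\times I$. The product of the down-sets given by
Lemma~\ref{pbw} is a down-set $B\subseteq\{0,\dots,p-1\}^\Xi$ with $|B|=d$, and the weights
of $V$ are
\begin{equation}\label{wts}
\lam-\sum_{(\al,i)\in\Xi}b_{\al,i}\,p^i\al,\qquad b\in B.
\end{equation}

\subsection{Groups of bounded rank}

\begin{propo}\label{bdd}
We have $\rho(V)\leq Cd^{-c}$, where $c$ and $C$ depend only on $r$.
\end{propo}

\begin{proof}
In this proof all constants may depend on $r$. Let $\bT$ be a $\sigma$-stable maximal torus
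of a $\sigma$-stable Borel subgroup. Let $\gamma$ be the sum of the positive coroots and let
$\zeta\in F^\times$ have order $p^f-1$. We first find $s\in\bT^\sigma$ such that, for all
$\al\in\Phi^+$,
$$\al(s)=\zeta^{k_\al}\quad\text{with}\quad\gcd(k_\al,p^f-1)\leq C.$$
If $G$ is not a Suzuki or Ree group, take $s=\gamma(\zeta)$. Then $k_\al$ is twice the
height of $\al$. Otherwise write $f=2e+1$ and take $s=\gamma(\zeta)\sigma(\gamma(\zeta))$.
Here $\al\circ\sigma$ is $p^e$ or $p^{e+1}$ times a positive root, so $k_\al=v+wp^e$ with
$v,w$ bounded positive integers. The greatest common divisor in question divides $pv^2-w^2$,
which is bounded and non-zero.

Set $\theta(b)=\prod\al(s)^{p^ib_{\al,i}}$. By \eqref{wts}, the eigenvalue multiplicities of
$s$ are the sizes of the fibres of $\theta$ on $B$. For $\al\in\Phi^+$, let $\cC_\al$ be the
set of vectors in $\{0,\dots,p-1\}^\Xi$ supported on $\{\al\}\times I$. These correspond to
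distinct integers in $[0,p^f-1]$, so $\theta$ is at most $C$-to-one on $\cC_\al$. A vector
$b\in B$ lies above $\prod_i(1+b_{\al,i})$ members of $\cC_\al$. Let $M\geq1$. By
Lemma~\ref{sep}, all but at most $Cd/M$ elements $b\in B$ in a given fibre satisfy
\begin{equation}\label{prod}
\prod_{\xi\in\Xi}(1+b_\xi)\leq M^{|\Phi^+|}.
\end{equation}
Choose $u=u(r)$ with $(\sum_{a\geq1}a^{-u})^{|\Phi^+|}\leq\sqrt2$. By Lemma~\ref{count}(2),
the number of vectors satisfying \eqref{prod} is at most
$M^{u|\Phi^+|}2^{|I|/2}\leq M^{u|\Phi^+|}\sqrt d$. Now choose $M$ with
$M^{u|\Phi^+|}=d^{1/4}$.
\end{proof}

\subsection{Classical groups of large rank}

Assume now that $r\geq9$. Put $n=r+1$ in type $A$, and $n=r$ in types $B$, $C$, $D$. We
write weights in the usual coordinates $\ep_1,\dots,\ep_n$. In type $A$, elements of the
root lattice are written with coordinate sum $0$. Let $\delta=-1$ if $G$ is unitary and
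$\delta=1$ otherwise. For an integer vector $\mu=\sum x_a\ep_a$ set
$$[\mu]=\sum_{a=1}^nx_a(\delta q)^{a-1}.$$

\begin{lemma}\label{singer}
There are an element $s\in G$, lying in a maximal torus of $\bG$, and an element
$\eta\in F^\times$ of order at least $(q^n-1)/\min(n,q^2)$, such that $\mu(s)=\eta^{[\mu]}$
for all $\mu$ in the root lattice.
\end{lemma}

\begin{proof}
The groups ${\rm GL}_n(q)$, ${\rm SO}_{2n+1}(q)$, ${\rm Sp}_{2n}(q)$ and
${\rm SO}^+_{2n}(q)$ have cyclic maximal tori of order $q^n-1$. The groups ${\rm GU}_n(q)$
and ${\rm SO}^-_{2n}(q)$ have cyclic maximal tori of orders $q^n-(-1)^n$ and $q^n+1$
respectively. In each case a generator $t$ satisfies $\ep_a(t)=\zeta^{(\delta q)^{a-1}}$ for
all $a$, where $\zeta$ has the same order as $t$. The image of $G$ in the finite adjoint
group is normal, of index $e\leq\min(n,q^2)$. Let $s\in G$ have the same image as $t^e$, and
put $\eta=\zeta^e$.
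\end{proof}

We keep this element $s$, and distinguish two cases according to the size of $V$.

\begin{propo}\label{dense}
If $D\geq n^{1/12}$ and $D$ is large, then $m(s,V)\leq d\exp(-c\sqrt{D/\log D})$.
\end{propo}

\begin{proof}
Define $\theta:\ZZ^\Xi\to\ZZ$ by $\theta(b)=\sum b_{\al,i}\,p^i[\al]$. The eigenvalue of $s$
corresponding to $b\in B$ is $\lam(s)\eta^{-\theta(b)}$, and $|\theta(b)|\leq2n^2q^n$. So
each eigenvalue corresponds to at most $9n^3$ fibres of $\theta$. Fix one fibre
$B_0\subseteq B$.

We regard $\Xi$ as a multigraph on the vertex set
$$X=\{f(a-1)+i:\ 1\leq a\leq n,\ i\in I\}.$$
If $\al=\ep_a\pm\ep_{a'}$, then $p^i[\al]=\pm p^x\pm p^{x'}$ for the corresponding distinct
vertices $x,x'$, and $(\al,i)$ is an \emph{edge} joining them. If $\al=\kappa\ep_a$, where
$\kappa=1$ in type $B$ and $\kappa=2$ in type $C$, then $p^i[\al]=\pm\kappa p^x$, and
$(\al,i)$ is a \emph{loop} at $x$. Two vertices are joined by at most two edges, and each
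vertex has at most one loop.

Let $y\geq1$ be a parameter. The map $\theta$ is at most $|\Xi|$-to-one on the positive
multiples of unit vectors. By Lemma~\ref{sep}, at most $|\Xi|de^{-y}$ elements of $B_0$ have
an entry greater than $e^y$.

Next let $t$ be a power of $2$ with $1\leq t\leq\min(e^y,p-1)$, and put
$$j=j(t)=\lceil y/\log(2t)\rceil+1,\qquad\Gamma_t(b)=\{\xi\in\Xi:b_\xi\geq t\}.$$
We claim that
\begin{equation}\label{claim}
|\{b\in B_0:\ |\Gamma_t(b)|\geq144j^2\}|\leq3|X|de^{-y}.
\end{equation}
Consider three sets of vectors, each having exactly $j$ non-zero entries, all at most $t$.
In $\cC_1$ the support consists of loops. In $\cC_2$ it consists of edges from one vertex to
$j$ distinct other vertices. In $\cC_3$ it consists of pairwise disjoint edges. By
Lemma~\ref{count}(1), the map $\theta$ is at most $k_i$-to-one on $\cC_i$, where
$$k_1=2^j,\qquad k_2=3|X|jt\cdot4^j,\qquad k_3=(16j)^j.$$
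Indeed, for $\cC_2$ we choose the central vertex $x$ and the total coefficient of $p^x$, in
at most $|X|(2jt+1)$ ways. There remain at most $2^j$ choices for the other vertices with
their coefficients, and at most $2^j$ for the edges. For $\cC_3$ there are at most $4^j$
choices for the $2j$ vertices with their coefficients, at most $(2j)^j$ ways to pair them,
and at most $2^j$ choices for the edges.

Suppose that $|\Gamma_t(b)|\geq144j^2$. If $\Gamma_t(b)$ has at least $16j$ loops, then $b$
lies above at least $\binom{16j}{j}t^j\geq(16t)^j$ members of $\cC_1$. If some vertex has at
least $16j$ other vertices as neighbours in $\Gamma_t(b)$, then $b$ lies above at least
$(16t)^j$ members of $\cC_2$. In the remaining case $\Gamma_t(b)$ has at least $128j^2$
edges, and each of them meets at most $64j$ of these edges. If we choose $j$ disjoint edges
one after another, at least $64j^2$ are available at each step. So $b$ lies above at least
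$(64j^2)^jt^j/j!\geq(64jt)^j$ members of $\cC_3$. In each of the three cases, the lower
bound divided by $k_i$ is at least $(2t)^{j-1}/|X|\geq e^y/|X|$. Now \eqref{claim} follows
from Lemma~\ref{sep}.

There are at most $3y$ values of $t$. So all but at most $(|\Xi|+9y|X|)de^{-y}$ elements
$b\in B_0$ have all entries at most $e^y$ and satisfy
$$|\Gamma_{2^u}(b)|\leq Cy^2/(u+1)^2\quad\text{for all }u\geq0.$$
Such a vector has at most $Cy^2$ non-zero entries. The sum of their binary logarithms is at
most $\sum_u|\Gamma_{2^u}(b)|\leq Cy^2$. By Lemma~\ref{count}(2), there are at most
$(2|\Xi|)^{Cy^2}$ such vectors.

Finally, $n\leq D^{12}$ and $|I|\leq2D$, so $|X|$ and $|\Xi|$ are at most $2D^{25}$. We
obtain
$$m(s,V)\leq D^C\left(yde^{-y}+\exp(Cy^2\log D)\right).$$
Take $y$ to be a small constant multiple of $\sqrt{D/\log D}$, so that the last exponential
is at most $\sqrt d$.
\end{proof}

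\begin{propo}\label{sparse}
If $D\leq n^{1/12}$ and $n$ is large, then $m(s,V)\leq d^{9/10}$.
\end{propo}

\begin{proof}
Fix $i\in I$ and write $\lam_i=\sum x_a\ep_a$. In type $A$ we take the $x_a$ to be integers,
with $0$ a most frequent value. Suppose that at least $n/4$ of the $x_a$ are non-zero. In
type $A$ there are then at least $n/8$ disjoint pairs of unequal coordinates to interchange,
and in the other types we may change signs. This gives $|W\lam_i|\geq2^{n/8}>d$, a
contradiction. So fewer than $n/4$ of the $x_a$ are non-zero, and in particular all are
integers. Put $k_i=\sum|x_a|$ and $k=\sum_ik_i$.

Apply Theorem~\ref{premet} to the composition factor of highest weight $\lam_i$ for the Levi
subgroup with roots $\ep_a-\ep_{a'}$. If a weight of this factor has a zero coordinate and a
coordinate of absolute value at least $2$, we may move one unit from the latter to the
former. Repeating this, we reach a weight of $V_{\lam_i}$ with exactly
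$\min(k_i,\lceil n/4\rceil)$ non-zero coordinates. Its $W$-orbit has at most $d$ elements.
Hence $k_i<n/4$ and $\dim V_{\lam_i}\geq\binom n{k_i}\geq(n/k_i)^{k_i}$. It follows that
\begin{equation}\label{low}
d\geq(n/k)^k\quad\text{and}\quad k\leq D\leq n^{1/12}.
\end{equation}

Let $N$ be the natural module, of dimension $n$, $2n$ or $2n+1$. The weight $\lam_i$ is the
highest weight of a tensor product of exterior powers of $N$ and $N^*$ of total degree
$k_i$. So $V$ is a composition factor of a tensor product $Y$ of $k$ modules, each a twist
of $N$ or $N^*$ by $Fr^i$ for some $i<f$. We have $d\leq\dim Y\leq(3n)^k$. The module $Y$
has a basis of tensors of weight vectors, indexed by sequences $(\mu_1,\dots,\mu_k)$ with
each $\mu_v$ of the form $\pm\ep_a$ or $0$. Let $i_v$ be the twist of the $v$th factor. By
Lemma~\ref{singer}, two basis vectors have the same eigenvalue for $s$ exactly when their
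sums $\sum_vp^{i_v}[\mu_v]$ are congruent modulo the order of $\eta$.

Choose a basis vector uniformly at random. Let $h=\lfloor\sqrt n\rfloor$, and divide
$\{1,\dots,h(h-1)\}$ into intervals of length $h$. Between $h$ and $3h$ indices are left
over. Call $v$ \emph{new} if $\mu_v=\pm\ep_a$, where $a$ lies in an interval containing none
of the indices of $\mu_1,\dots,\mu_{v-1}$. Given the earlier choices, $v$ fails to be new
with probability at most $((k+2)h+1)/n\leq4k/\sqrt n$. So the probability that fewer than
$k/2$ factors are new is at most $2^k(4k/\sqrt n)^{k/2}$.

Suppose that at least $k/2$ factors are new. Condition on everything except the positions
of the indices of the new factors within their intervals. These positions are independent
and uniform. The new factors contribute to $\sum_vp^{i_v}[\mu_v]$ a signed sum of distinct
powers of $p$, of absolute value less than $q^{n-h}$. As $\eta$ has order greater than
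$2q^{n-h}$, the eigenvalue determines this sum. The sum in turn determines all the
positions: its valuation gives the position in the first occupied interval, and we subtract
that term and continue. So any given eigenvalue has conditional probability at most
$h^{-k/2}$.

Altogether $m(s,V)\leq m(s,Y)\leq2(16k)^{k/2}n^{-k/4}(3n)^k$. By \eqref{low},
$$m(s,V)/d\leq(24k^{3/2}n^{-1/4})^k\leq(24n^{-1/8})^k\leq(3n)^{-k/10}\leq d^{-1/10}$$
for large $n$.
\end{proof}

\begin{corol}\label{cdef}
Theorems~{\rm\ref{main}} and {\rm\ref{fine}} hold for groups of Lie type in characteristic
$\ell$.
\end{corol}

\begin{proof}
Proposition~\ref{bdd} gives Theorem~\ref{fine}(2), and hence Theorem~\ref{main} when the
rank is below any fixed bound. Propositions~\ref{dense} and \ref{sparse} cover the remaining
groups.
\end{proof}

\section{Groups of Lie type in cross characteristic}

In this section $G=\bG^\sigma$, with $p\neq\ell$ and $|G|$ large. We write $X_\be$ for the
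root subgroups of the $BN$-pair of $G$. Those with $\be$ or $-\be$ simple generate $G$.

\begin{lemma}\label{gen}
Suppose that $G$ is not a Suzuki group. Then $G$ has a subgroup $L$ which is a non-trivial
quotient of $\SL_2(Q)$, for a power $Q$ of $p$ with $Q\geq\max(11,q^{r/50})$, such that
$G=\langle L,N_G(U)\rangle$ for a Sylow $p$-subgroup $U$ of $L$.
\end{lemma}

\begin{proof}
Suppose first that $r\geq50$. Let $\be_1,\dots,\be_R$ be the simple roots of the $BN$-pair
in the usual order, so that $R\geq r/2$. Put $k=\lfloor(R-3)/2\rfloor\geq r/5$. The groups
$X_{\pm\be_1},\dots,X_{\pm\be_{2k}}$ generate $H=\SL_{2k+1}(q_0)$, where $q_0\in\{q,q^2\}$.
Write the matrices of $H$ in blocks of sizes $k,k,1$, and let $Y_{ij}$ be the group of
elementary block matrices in position $(i,j)$. Take $L=\SL_2(q_0^k)$ inside the upper left
subgroup $\SL_{2k}(q_0)$, with $U\leq Y_{12}$. Then $U$ commutes with $Y_{13}$ and $Y_{32}$.
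An element of $L$ conjugates these groups to $Y_{23}$ and $Y_{31}$, and the four groups
together generate $H$. Moreover, $X_{\pm\be_j}$ centralizes $L$ for $j>2k$. So
$\langle L,N_G(U)\rangle=G$.

Now let $r<50$, so that $q$ is large. Unless $G$ has type ${}^2A_2$ or ${}^2G_2$, there is a
simple root $\be$ such that $L=\langle X_\be,X_{-\be}\rangle\cong\SL_2(Q)$ with $Q\geq q$.
Take $U=X_\be$, and let $\gamma\neq\be$ be another simple root. Then $U$ commutes with
$X_{-\gamma}$. Also $X_{-\be}$ commutes with $X_\gamma$, so $U$ commutes with an
$L$-conjugate of $X_\gamma$. Thus $\langle L,N_G(U)\rangle$ contains $X_{\pm\gamma}$ for
every $\gamma$, as required.

If $G={\rm SU}_3(q)$, take $L={\rm SU}_2(q)$. Then $N_G(U)$ is a Borel subgroup, which is
maximal and does not contain $L$. If $G={}^2G_2(q^2)$, take $L=\PSL_2(q^2)$ in an involution
centralizer $2\times L$, which is a maximal subgroup \cite{Kl}. Then $N_G(U)$ contains the
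involution. It also contains a $3$-subgroup larger than $U$, because $U$ is not a Sylow
subgroup of $G$. So $\langle L,N_G(U)\rangle$ properly contains $2\times L$.
\end{proof}

\begin{propo}\label{cross}
We have $\rho(V)\leq Cq^{-r/100}$.
\end{propo}

\begin{proof}
Suppose that $G$ is not a Suzuki group, and take $L$ and $U$ from Lemma~\ref{gen}. The
conjugates of $L$ under $N_G(U)$ generate a subgroup normalized by $L$ and by $N_G(U)$. This
subgroup is normal and non-central, so it equals $G$. By Lagrange's theorem, at most
$\log_2|G|$ of these conjugates suffice to generate $G$. As $\log|G|\leq Cr^2\log q$,
Lemma~\ref{sl2}(1) gives
$$\rho(V)\leq C(r\log q)^2q^{-r/50}\leq Cq^{-r/100}.$$

Now let $G={}^2B_2(Q)$, where $Q=q^2$. By \cite{Su}, the irreducible complex characters
$\chi$ of $G$ have degree at most $2Q^2$. Also $G$ has cyclic subgroups of the pairwise
coprime orders $Q-1$ and $Q\pm\sqrt{2Q}+1$, each being the centralizer of its non-identity
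elements. One of them, say $T=\langle g\rangle$, has $g$ semisimple. We have
$|\chi(t)|\leq|T|^{1/2}$ for $1\neq t\in T$. So each linear character of $T$ occurs in
$\chi$ at most $2Q^2/|T|+|T|^{1/2}\leq CQ$ times, and therefore $m(g,V)\leq CQ$. By
\cite{LS}, $d\geq(Q-1)\sqrt{Q/2}$. Hence $\rho(V)\leq C/q$.
\end{proof}

\begin{corol}\label{ccross}
Theorems~{\rm\ref{main}} and {\rm\ref{fine}} hold for groups of Lie type in characteristic
different from $\ell$.
\end{corol}

\begin{proof}
We have $D\leq\log|G|\leq Cr^2\log q$. So $r\log q\geq c\sqrt D$ and $r\log q\geq cD/r$. Now
apply Proposition~\ref{cross}.
\end{proof}

\section{Alternating groups and the proofs of the main results}

The element we use is a product of cycles of distinct prime lengths. We first treat a single
cycle.

\begin{lemma}\label{cycle}
Let $p\geq11$ be a prime different from $\ell$, and let $p+3\leq n<2p$. Let $V$ be a
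non-trivial irreducible module for $G=2.{\rm Alt}_n$, and let $g\in G$ be an element of
order $p$. Then $m(g,V)\leq12(n-p)d/(p-1)$.
\end{lemma}

\begin{proof}
The image of $g$ is a $p$-cycle. Identify its support with $\mathbb F_p$ so that it acts by
translation. Taking each of the other $n-p$ points in turn as $\infty$, we obtain $n-p$
conjugate subgroups $\PSL_2(p)$ of ${\rm Alt}_n$. They generate a transitive group
containing a $p$-cycle, where $n/2<p\leq n-3$. This group is primitive, and equals
${\rm Alt}_n$ by Jordan's theorem \cite[Theorem~13.9]{Wi}. The derived groups of the
preimages of these $n-p$ subgroups are quotients of $\SL_2(p)$, contain $g$, and generate
$G$. Apply Lemma~\ref{sl2}(2).
\end{proof}

To use several cycles at once, we must show that large subgroups have few trivial
composition factors on $V$. As before, we do this with a set of $d$ combinatorial objects
indexing a basis of $V$. Here they are permutations. Let $n$ be large and put
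$$w(j)=j^{-5/4}+\frac1{j\log n},\qquad\text{so that}\quad\sum_{j\leq n}w(j)\leq7.$$
An \emph{inversion} of $b\in{\rm Sym}_n$ will mean a pair $(i,j)$ with $i<j\leq n-3$ and
$b(i)>b(j)$. Let $R(b)$ be the sum of $w(j-i)$ over all inversions of $b$.

\begin{lemma}\label{perm}
If $y\geq\log n$, then at most $\exp(Cy^2)$ permutations $b$ satisfy $R(b)\leq y$.
\end{lemma}

\begin{proof}
A permutation is determined by its last three values and the relative order of the others.
At the cost of a factor $n^3$, we may thus count permutations $b$ of $\{1,\dots,n-3\}$. In
the word $b(1)b(2)\dots$, repeatedly delete two adjacent entries which are in decreasing
order, until the word is increasing. Let $Z$ be the set of deleted positions, and write
$|Z|=2k$. Then $b$ is determined by $Z$ and the values $b(i)$ for $i\in Z$. Note that if
positions $i<j$ are deleted together, then all positions between them were deleted earlier.

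The first pair deleted from a maximal interval of $Z$ is therefore an inversion $(i,i+1)$.
Since $w(1)\geq1$, the set $Z$ is a union of at most $y$ intervals. So there are at most
$(n^2+1)^y\leq\exp(3y^2)$ possibilities for $Z$.

Let $i<j$ be deleted together, so that $j-i\leq2k$. Each position between them forms an
inversion with $i$ or with $j$. Including $(i,j)$, we obtain $j-i$ inversions of length at
most $j-i$, each involving $i$ or $j$. They contribute at least $(2k)^{-1/4}$ to $R(b)$. An
inversion is used by at most two deleted pairs, so $k^{3/4}\leq Cy$. Hence
$k\log(2k+1)\leq Cy^2$.

For $i\in Z$ put $\Delta_i=|b(i)-i|$. Suppose that $b(i)>i$; the opposite case is symmetric.
Then $i$ forms an inversion with at least $\Delta_i$ positions $j>i$, and at least
$\Delta_i-2k$ of these lie outside $Z$. As $b$ is increasing outside $Z$, the latter are the
first positions outside $Z$ to the right of $i$. So the $a$th of them is within distance
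$a+2k$ of $i$. The sum of $1/|j-i|$ over these inversions is therefore at least
$\log((\Delta_i+1)/(2k+1))$. Different $i\in Z$ give different inversions, and so
$$\sum_{i\in Z}\log(\Delta_i+1)\leq y\log n+2k\log(2k+1)\leq Cy^2.$$
By Lemma~\ref{count}(2), there are at most $\exp(Cy^2)$ possibilities for the integers
$b(i)-i$, $i\in Z$.
\end{proof}

\begin{propo}\label{fix}
There are absolute constants $c_1,C_1>0$ such that the following holds for large $n$. Let
$u\in\{3,5\}$, and let $E\leq{\rm Alt}_n$ be generated by at least $n/50$ disjoint
$u$-cycles. If $V$ is an irreducible $F{\rm Alt}_n$-module with $D\geq C_1(\log n)^2$, then
$\dim V^E\leq d\exp(-c_1\sqrt D)$.
\end{propo}

\begin{proof}
Let ${\rm Alt}_n$ act on $F{\rm Sym}_n$ by $g\cdot b=bg^{-1}$. This module is free, so we
may embed $V$ in it. Order ${\rm Sym}_n$ lexicographically by $(b(1),\dots,b(n))$. The
\emph{leading term} of a non-zero vector is the least permutation in its support. The number
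of leading terms of a subspace equals its dimension. Let $B$ be the set of the $d$ leading
terms of $V$.

To a pair $\pi=(i,j)$ with $i<j\leq n-3$, attach the $u$-set $O_\pi$ and the weight $x_\pi$
given by
$$O_\pi=\{i,j,j+1,\dots,j+u-2\},\qquad x_\pi=w(j-i)/700.$$
A \emph{packing} is a set $\cP$ of pairs whose sets $O_\pi$ are disjoint. Choose a $u$-cycle
on each $O_\pi$, and let $E_\cP$ be generated by those with $\pi\in\cP$.

Suppose that $b$ is the leading term of a vector fixed by $E_\cP$. Then $b\leq bg$ for all
$g\in E_\cP$. For $(i,j)\in\cP$, take $g$ supported on $O_{(i,j)}$ with $g(i)=j$. This
element fixes all points less than $i$, so $b(i)<b(j)$. Consequently
\begin{equation}\label{lead}
\dim V^{E_\cP}\leq|\{b\in B:\ \cP\text{ contains no inversion of }b\}|.
\end{equation}

For a set $\cS$ of pairs, let $Z(\cS)$ be the sum of $\prod_{\pi\in\cP}x_\pi$ over all
packings $\cP\subseteq\cS$. A \emph{random packing in $\cS$} is one chosen with probability
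proportional to this product. It contains a given $\pi$ with probability at most $x_\pi$,
as one sees by deleting $\pi$. The pairs whose sets contain a given point have total weight
at most $7u/700\leq1/20$. So a random packing in $\cS$ avoids a given $u$-set with
probability at least $1/2$. For $\pi\notin\cS$ it follows that
$$Z(\cS\cup\{\pi\})\geq(1+x_\pi/2)Z(\cS)\geq\exp(x_\pi/4)Z(\cS).$$
Now let $\cP$ be a random packing in the set of all pairs. Starting from the pairs which are
not inversions of $b$ and adding the inversions one at a time, we find that $\cP$ contains
no inversion of $b$ with probability at most $\exp(-R(b)/2800)$.

The expected size of $\cP$ is at most $\sum_\pi x_\pi\leq n/100$. So $|\cP|\leq n/50$ with
probability at least $1/2$. In that event $E_\cP$ is conjugate in ${\rm Alt}_n$ to a
subgroup of $E$, since $E$ is normalized by an odd permutation, and thus
$\dim V^E\leq\dim V^{E_\cP}$. Taking expectations in \eqref{lead} and using
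Lemma~\ref{perm}, we get
$$\tfrac12\dim V^E\leq\sum_{b\in B}\exp(-R(b)/2800)\leq\exp(Cy^2)+d\exp(-y/2800)$$
for every $y\geq\log n$. Take $y=c\sqrt D$, with $c$ so small that $\exp(Cy^2)\leq\sqrt d$.
The condition $y\geq\log n$ holds if $C_1=c^{-2}$.
\end{proof}

\begin{corol}\label{calt}
Theorems~{\rm\ref{main}} and {\rm\ref{fine}} hold for $G=2.{\rm Alt}_n$.
\end{corol}

\begin{proof}
We may assume that $n$ is large, and we have $D\leq n\log n$. Let $c_2>0$ be a small
absolute constant, chosen below, and put $C_2=\max(C_1,c_2^{-2})$.

Suppose first that $D\leq C_2(\log n)^2$. For large $x$ the interval $[x-x^{0.525},x]$
contains a prime \cite{BHP}. So there is a prime $p\neq\ell$ with $n-n^{0.6}\leq p\leq n-3$.
Lemma~\ref{cycle} gives $\rho(V)\leq Cn^{-0.4}\leq C\exp(-c\sqrt D)$.

Now let $D>C_2(\log n)^2$, and put $t=\lfloor c_2\sqrt D/\log n\rfloor$. Then
$1\leq t\leq c_2\sqrt{n/\log n}$. By the prime number theorem, the interval $[n/4t,n/2t]$
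contains at least $cn/(t\log n)$ primes. If $c_2$ is small enough, we can therefore choose
distinct primes $p_1,\dots,p_t$ in this interval, all different from $\ell$. Choose disjoint
subsets $\Omega_i$ of $\{1,\dots,n\}$ with $|\Omega_i|=p_i+3$. Let $G_i$ be the preimage of
${\rm Alt}(\Omega_i)$ in $G$. The $G_i$ are perfect and commute modulo the centre, so they
commute. Let $g_i\in G_i$ have order $p_i$, and put $g=g_1\cdots g_t$.

A composition factor of $V$ for $G_1\cdots G_t$ has the form $M=M_1\otimes\dots\otimes M_t$,
with $M_i$ irreducible for $G_i$. As the $g_i$ have coprime orders,
$m(g,M)=\prod_im(g_i,M_i)$. If $M_i$ is non-trivial, Lemma~\ref{cycle} gives
$$m(g_i,M_i)/\dim M_i\leq36/(p_i-1)\leq n^{-1/3}.$$
So the factors $M$ for which at least $t/2$ of the $M_i$ are non-trivial contribute at most
$n^{-t/6}d$ to any eigenvalue multiplicity of $g$. If the centre of $G$ acts non-trivially
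on $V$, these are all the factors.

Otherwise $V$ is a module for ${\rm Alt}_n$. Each remaining factor is trivial on
$\prod_{i\in J}{\rm Alt}(\Omega_i)$ for some $J\subseteq\{1,\dots,t\}$ with $|J|\geq t/2$.
Choose $u\in\{3,5\}$ different from $\ell$. The product contains a subgroup $E$ generated by
at least $\frac t2(\frac n{4t}-1)/5\geq n/50$ disjoint $u$-cycles. Since $|E|$ is invertible
in $F$, the factors which are trivial on $E$ have total dimension at most $\dim V^E$. By
Proposition~\ref{fix},
$$\rho(V)\leq n^{-t/6}+2^t\exp(-c_1\sqrt D).$$
As $c_2\sqrt D/2\leq t\log n\leq c_2\sqrt D$ and $n$ is large, this is at most
$2\exp(-c\sqrt D)$.
\end{proof}

Theorems~\ref{main} and \ref{fine} now follow from Corollaries~\ref{cdef}, \ref{ccross} and
\ref{calt} and the reductions at the start of Section~2. Corollary~\ref{eps} is immediate.
Two statements of the Introduction remain.

\begin{proof}[Proof of Proposition~{\rm\ref{sharp}}]
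We have $d=p^{n(n-1)/2}$, and each $g\in\SL_n(p)$ has order less than $p^n$. So the minimal
polynomial of $g$ on $V$ has degree less than $p^n$, and $g$ has at least $d/p^n$ invariant
factors. A common root of these has an eigenspace of dimension at least $d/p^n$. Finally,
$n\log p\leq2\sqrt{\log p\,\log d}$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{alg}}]
We may assume that the group is simply connected. Let $\ell>0$. For a large power $q$ of
$\ell$, the module $V$ remains irreducible for the quasisimple group of
$\mathbb F_q$-points. The element supplied by Theorem~\ref{main} lies in a maximal torus,
and each weight space of that torus lies in one of its eigenspaces. If $\ell=0$, reduce
modulo a prime so large that the Weyl module with the same highest weight is irreducible.
\end{proof}

\end{document}
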